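\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Dilation invariant $L^1$-inequalities for arbitrary functions of the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
\narrower\noindent
{\it Abstract.} We describe all Borel functions $\Phi$ for which the integral of $\Phi(\nabla u)$ over $\R^n$ is majorized by the critical power of the $L^1$-norm of $(-\Delta)^{s/2}u$, $1<s<n+1$. Neither homogeneity nor continuity of $\Phi$ is assumed. The best constant is found up to factors depending only on $n$ and $s$, and it is found exactly for quadratic forms. The contents: 1.~Criterion for an arbitrary function of the gradient, 2.~Truncation of second derivatives, 3.~Perturbations of a point source, 4.~Proof of sufficiency, 5.~Proof of necessity, 6.~Two applications of the criterion, 7.~Best constant for a quadratic form.\par
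\endgroup

\section*{Introduction}

Let $n\ge2$ and let $A$ be a constant complex $n\times n$ matrix. Maz'ya and Shaposhnikova (\cite{MS}, Theorem 1) proved that
\begin{equation}\label{quad}
\Bigl|\int_{\R^n}\langle A\nabla u,\nabla u\rangle\,dx\Bigr|\le C\,\bigl\|(-\Delta)^{\frac{n+2}4}u\bigr\|_1^2,\qquad u\in C_0^\infty(\R^n),
\end{equation}
is valid precisely when ${\rm Tr}\,A=0$, and that one can then take
\begin{equation}\label{old}
C=c_n\max_{|\omega|=1}|A\omega\cdot\omega|,\qquad c_n=\frac{(4\pi)^{-n/2}}{\Gamma(1+n/2)}.
\end{equation}
For real $A$ and $u$, this is a special case of the inequality
\begin{equation}\label{main}
\Bigl|\int_{\R^n}\Phi(\nabla u)\,dx\Bigr|\le C\,\bigl\|(-\Delta)^{s/2}u\bigr\|_1^p,\qquad 1<s<n+1,\quad p=\frac n{n+1-s}.
\end{equation}
Whatever $\Phi$ is, (\ref{main}) is invariant under the dilations $u\to t\,u(\cdot/t)$.

Maz'ya (\cite{M1}; \cite{M2}, Problem 5.1) conjectured that for $s=2$ inequality (\ref{main}) holds whenever $\Phi$ is positively homogeneous of degree $p$, Lipschitz on the unit sphere, and has zero mean there. Stolyarov \cite{S1} proved this for all $s$, and for general homogeneous kernels. Domains are treated in \cite{S2} and \cite{LZ1}. Long and Zou \cite{LZ2} admit anisotropic kernels, vector sources, and dependence of $\Phi$ on $x$. In these theorems $\Phi$ is homogeneous and locally Lipschitz, and for scalar sources the necessary and sufficient conditions come from testing with one point source.

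\smallskip

Theorem \ref{th1}, stated in Section 1, characterizes (\ref{main}) for an arbitrary real Borel function $\Phi$ and all $s\in(1,n+1)$. For $s>2$, which covers the order in (\ref{quad}) when $n\ge3$, the criterion is that, modulo a linear function,
\begin{equation}\label{A}
|\Phi(\xi)|\le M|\xi|^p,\qquad\Bigl|\int_{a<|\xi|<b}\Phi(\xi)\,\frac{d\xi}{|\xi|^{n+p}}\Bigr|\le M
\end{equation}
for all $\xi\in\R^n$ and $0<a<b$. For $s\le2$ a point source no longer decides the matter. A second condition appears, which limits the set where an explicit singular integral of $\Phi$ is large. For example, for $n=s=2$ both functions
\begin{equation}\label{ex}
\begin{split}
\Phi_1(\xi)&=|\xi|^2\,{\rm sgn}\bigl(\cos\log|\xi|\cdot\cos\arg\xi\bigr),\\
\Phi_2(\xi)&=|\xi|^2\,{\rm sgn}\bigl(\cos\log|\xi|-\cos\arg\xi\bigr)
\end{split}
\end{equation}
satisfy (\ref{A}), yet (\ref{main}) holds for $\Phi_1$ and fails for $\Phi_2$.

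\smallskip

The proof occupies Sections 2--5. Its main step is in Section 3, where the Legendre transform linearizes the left-hand side of (\ref{main}) near a point source without differentiating $\Phi$. The truncation in Section 2 is modelled on \cite{CZ} and \cite{AF}; see \cite{APR} for related properties of Newtonian potentials of measures. Jacobians are estimated by the extension method of Brezis and Nguyen \cite{BN}. The idea of comparing the source with a point mass on each scale is Stolyarov's \cite{S1}, and Lemma \ref{energy} is a relative of the summation lemmas in \cite{S1} and \cite{LZ2}.

\smallskip

In Section 6 we treat the examples (\ref{ex}). We also show that for homogeneous $\Phi$ and $s<2$ the exact condition, besides zero mean and continuity, is the boundedness of $(-\Delta_S)^{1-s/2}\Phi$ on the unit sphere, $\Delta_S$ being the Laplace--Beltrami operator.

\smallskip

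Section 7 returns to (\ref{quad}). The value (\ref{old}), stated in \cite{MS} to be optimal, can in general be lowered for $n\ge3$, and we find the best one. For nonquadratic $\Phi$ we determine the best constant only up to factors depending on $n$ and $s$.

\section{Criterion for an arbitrary function of the gradient}

Put $\alpha=n+1-s=n/p$ and $\gamma=\max\{2-s,0\}$. If $\gamma=0$, then $t^\gamma$ means $1$ for $t>0$ and $0$ for $t=0$. Let
$$K(x)=\frac{x}{|x|^{\alpha+1}},\qquad\Theta(x)=|x|^n\,\Phi(K(x)).$$
The map $K$ is a diffeomorphism of $\R^n\setminus\{0\}$, and $\Theta(x)$ is the value of $\Phi(\xi)/|\xi|^p$ at $\xi=K(x)$. For $s\le2$, $y\ne0$, and $0<\tau\le1/2$ we set
$$S_\tau\Theta(y)=|y|^\gamma\!\!\int\limits_{\tau|y|<|z|<|y|/2}\!\!\frac{\Theta(y+z)-\Theta(y)}{|z|^{n+\gamma}}\Bigl(n-\frac{(\alpha+1)^2}{\alpha}\sin^2\angle(y,z)\Bigr)dz,$$
$$O_\tau\Theta(y)=\tau^{-\gamma}\osc_{B(y,\tau|y|)}\Theta,\qquad
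\varrho_M(y)=\sup\bigl\{\tau:\ |S_\tau\Theta(y)|+O_\tau\Theta(y)>M\bigr\}.$$
Here balls are open, the oscillation takes all points into account, and $\sup\emptyset=0$.

\begin{theorem}\label{th1}
Let $n\ge2$, $1<s<n+1$, and let $\Phi:\R^n\to\R$ be a Borel function. The following assertions are equivalent.

$(i)$ There is $C$ such that, for all real $u\in C_0^\infty(\R^n)$, the function $\Phi(\nabla u)$ is integrable and $(\ref{main})$ holds.

$(ii)$ After a linear function is subtracted from $\Phi$, there is $M>0$ such that $(\ref{A})$ holds and, in the case $s\le2$,
\begin{equation}\label{B}
\int_{\R^n}\varrho_M(y)^\gamma\,\frac{dy}{|y|^n}\le1.
\end{equation}

The best value of $C$ is equivalent to the infimum of such $M$, with constants depending only on $n$ and $s$.
\end{theorem}

\noindent
{\bf Remark 1} If $\Theta$ is bounded and $|\Theta(x)-\Theta(y)|\le{\rm const}\,(|x-y|/|y|)^\beta$ with some $\beta>\gamma$, then $\varrho_M=0$ for large $M$. Thus Theorem \ref{th1} contains the gradient case of Stolyarov's theorem. It also gives (\ref{main}) for $\Phi(\xi)=|\xi|^p\sin\log|\xi|$, where the cancellation takes place between different spheres.

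\medskip

We collect notation and elementary facts. By $c$ we denote positive constants depending only on $n$, $s$, and fixed cut-off functions, and $a\sim b$ means $c^{-1}a\le b\le ca$. The Hessian is $\nabla_2$. Let $\A_R=\{1/R<|x|<R\}$ and $\A=\A_{10}$.

Let $E=|x|^{1-\alpha}/(1-\alpha)$, or $E=\log|x|$ if $\alpha=1$, so that $\nabla E=K$. The Fourier transform of $K$ is a nonzero multiple of $\xi|\xi|^{-s}$. Hence there is a constant multiple $L$ of $(-\Delta)^{s/2}$ with
$$\nabla u=K*Lu,\qquad u\in C_0^\infty(\R^n).$$
The norm $\|u\|_*=\|Lu\|_1$ is invariant under $u\to u^t=t^{1-\alpha}u(\cdot/t)$.

Fix a radial $\chi\in C_0^\infty(B(0,1))$ equal to $1$ for $|x|\le1/2$, and put $K_r=(1-\chi(\cdot/r))K$. For $a<b$ let $E_{a,b}\in C_0^\infty(B(0,b))$ be the radial function with gradient $K_a-K_b$. Then
\begin{equation}\label{Eab}
\|E_{a,b}\|_*\le c.
\end{equation}
Indeed, $E_{a,b}=F^b-F^a$, where $F$ has compact support and $\nabla F=K-K_1$. The Fourier transform of $K_1$ decreases rapidly at infinity, so $LF$ differs from the Dirac measure by a bounded function. Moreover, $LF=O(|x|^{-n-s})$ at infinity.

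Put $N(v)=\|v\|_*$ if $s\le2$ and $N(v)=\|\nabla_2v\|_1$ if $s>2$. For a fixed $\varphi\in C_0^\infty$ and $f$ supported in a fixed ball,
\begin{equation}\label{cut}
N\bigl(\varphi\,(E*f)\bigr)\le c\|f\|_1.
\end{equation}
For $s\ge2$ this follows from the Leibniz rule, since $E$, $K$, and (if $s>2$) $DK$ are locally integrable. For $s<2$, the $W^{1,1}$-norm of $w=E*f$ on each unit ball is at most $c\|f\|_1$, and $L(\varphi w)-\varphi f-wL\varphi$ is a constant multiple of
$$\int(\varphi(\cdot+z)-\varphi)(w(\cdot+z)-w)\,|z|^{-n-s}dz,$$
which gives (\ref{cut}). Finally, if $s\le2$ and $v$ is supported in a ball of radius $r$, then
\begin{equation}\label{bump}
\|v\|_*\le c\,r^{n+\gamma}\|\nabla_2v\|_\infty.
\end{equation}

\section{Truncation of second derivatives}

In this section $1<s\le2$, so that $DK$ is homogeneous of degree $-n-\gamma$.

\begin{lemma}\label{radius}
Let $\mu$ be a finite real measure on $\R^n$ and let $\delta>0$. There is a $1$-Lipschitz function $\rho\ge0$ with $\int\rho^\gamma dx\le c\|\mu\|/\delta$ such that
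$$r^{-n-\gamma}|\mu|(B(x,r))+\Bigl|\int_{|z-x|\ge r}DK(x'-z)\,d\mu(z)\Bigr|\le c\delta$$
whenever $r>0$, $r\ge\rho(x)$, and $|x'-x|\le r/2$.
\end{lemma}

\pf Let $\gamma=0$. Then $DK$ is a smooth Calder\'on--Zygmund kernel. By the weak type estimates (\cite{St}, Ch.~I, II), the maximal function of $|\mu|$ and the maximal truncated singular integral of $\mu$ do not exceed $\delta$ outside an open set $\Omega$ of measure at most $c\|\mu\|/\delta$. Let $\rho$ be the distance to the complement of $\Omega$, and take $x_0\notin\Omega$ with $|x-x_0|\le r$. Then $B(x,r)\subset B(x_0,2r)$. The integral in question differs from $\int_{|z-x_0|>4r}DK(x_0-z)\,d\mu$ by at most $c$ times the maximal function at $x_0$. The result follows.

For $\gamma>0$ put
$$\rho(x)=\inf\Bigl\{r>0:\ \int(r+|x-z|)^{-n-\gamma}d|\mu|(z)\le\delta\Bigr\}.$$
This function is bounded and $1$-Lipschitz, and only the estimate of $\int\rho^\gamma$ needs proof. If $\rho(x)>0$, the integral in braces equals $\delta$ at $r=\rho(x)$. Splitting it into dyadic shells, we find an integer $k\ge0$ such that
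$$|\mu|(B(x,t))\ge c^{-1}\delta\,2^{-k\gamma/2}\,t^{n+\gamma},\qquad t=2^k\rho(x).$$
Let $X_k$ be the set of such $x$. By Vitali's lemma there are disjoint balls $B(x_i,t_i)$ of this kind such that each $x\in X_k$ lies in some $B(x_i,5t_i)$ with $2^k\rho(x)\le2t_i$. Hence
$$\int_{X_k}\rho^\gamma dx\le c\,2^{-k\gamma}\sum_it_i^{n+\gamma}\le c\,2^{-k\gamma/2}\|\mu\|/\delta,$$
and we sum over $k$. $\square$

\medskip

With a $1$-Lipschitz $\rho\ge0$ we associate a Whitney covering of $\{\rho>0\}$ by balls $B_i=B(x_i,r_i)$, $r_i=\rho(x_i)/10$, of bounded overlap. We also take a partition of unity $0\le\varphi_i\in C_0^\infty(B_i)$ whose derivatives of order $k$ are $O(r_i^{-k})$. If $B_j$ meets $B_i$, then $r_j\sim r_i$ and $B_j\subset5B_i$. Clearly, $\sum r_i^{n+\gamma}\le c\int\rho^\gamma dx$.

\begin{lemma}\label{trunc}
For $v\in C_0^\infty(\R^n)$ and $\delta>0$ there is $w\in C^{1,1}(\R^n)$ such that
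$$\|\nabla_2w\|_\infty\le c\delta,\qquad\|w\|_*\le c\|v\|_*,\qquad\int|\nabla v-\nabla w|^\gamma dx\le c\,\delta^{\gamma-1}\|v\|_*.$$
The support of $w$ lies within distance $c(\|v\|_*/\delta)^{1/(n+\gamma)}$ of that of $v$.
\end{lemma}

\pf Apply Lemma \ref{radius} to $f=Lv$. For positive $r\ge\rho(x)$ we have
\begin{equation}\label{split}
v=E*f'+v',\qquad\|f'\|_1\le c\delta r^{n+\gamma},\qquad|\nabla_2v'|\le c\delta\ \text{ in }B(x,r/2),
\end{equation}
where $f'$ is the restriction of $f$ to $B(x,r)$. Therefore
\begin{equation}\label{mo}
\inf_{\xi\in\R^n}\int_{B(x,r/2)}|\nabla v-\xi|\le c\delta r^{n+1}.
\end{equation}
In particular, $|\nabla_2v|\le c\delta$ on $\{\rho=0\}$.

Let $P_i$ be the affine function for which $v-P_i$ and its gradient have zero means over $B_i$. By (\ref{mo}) and Poincar\'e's inequality,
\begin{equation}\label{poin}
\int_{5B_i}\bigl(|v-P_i|+r_i|\nabla(v-P_i)|\bigr)\le c\delta r_i^{n+2}.
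\end{equation}
Put $b_i=\varphi_i(v-P_i)$ and $w=v-\sum b_i$. Only balls meeting ${\rm supp}\,v$ contribute, which gives the assertion on the support. Since $|\nabla_2b_i|\le c\|\nabla_2v\|_\infty$, the series converges in $W^{2,1}$. Thus the first and second derivatives of $w$ and $v$ agree almost everywhere on $\{\rho=0\}$. On $B_i$ we have $w=P_i+\sum_j\varphi_j(P_j-P_i)$, and (\ref{poin}) gives $|\nabla_2w|\le c\delta$ there. By (\ref{poin}) and H\"older's inequality,
$$\int|\nabla v-\nabla w|^\gamma\le\sum_i\int|\nabla b_i|^\gamma\le c\delta^\gamma\sum_ir_i^{n+\gamma}\le c\delta^{\gamma-1}\|v\|_*.$$

If $s=2$, then $\|w\|_*\le\|v\|_*+c\delta|\{\rho>0\}|\le c\|v\|_*$. If $s<2$, use (\ref{split}) with $x=x_i$, $r=10r_i$ to write $b_i=\varphi_i(E*f')+\varphi_i(v'-P_i)$. The integral of $|E*f'|$ over $B_i$, and hence that of $|v'-P_i|$, is at most $c\delta r_i^{n+2}$. So the Hessian of the second term is $O(\delta)$. Now (\ref{cut}), after a dilation, and (\ref{bump}) give $\|b_i\|_*\le c\delta r_i^{n+\gamma}$, and we sum over $i$. $\square$

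\section{Perturbations of a point source}

Let $\Psi$ be a bounded Borel function with compact support in $\R^n\setminus\{0\}$, and let $\psi=\Psi\circ K^{-1}$, $\psi(0)=0$. Fix a matrix function $H\in C_0^\infty(\A_{20})$ equal to $(DK)^{-1}$ on $\A$. We set
$$J_\Psi(v)=\int\bigl(\psi(K+\nabla v)-\psi(K)\bigr)dx,\qquad\Lambda_\Psi(V)=-\int\Psi\,\dv(H\nabla V)\,dx,$$
$$T_r\Psi(y)=-\int\Psi(x)\,\dv_x\bigl(H(x)K_r(x-y)\bigr)dx.$$
A constant may be subtracted from $\Psi$ in the last two integrals.

Suppose that $v$ has support in $\A$ and $\|\nabla_2v\|_\infty\le\delta_0$, where $\delta_0$ is a small constant. Then the equation
\begin{equation}\label{map}
K(x)+\nabla v(x)=K(y)
\end{equation}
defines a bi-Lipschitz map $x=y+h(y)$ of $\A$ onto itself. The function $h$ vanishes outside ${\rm supp}\,v$, and $|Dh(y)|\le c(|\nabla v(x)|+|\nabla_2v(x)|)$. Changing variables, we get
\begin{equation}\label{det}
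J_\Psi(v)=\int\Psi\,\bigl(\det(I+Dh)-1\bigr)dy.
\end{equation}

Below $C^\gamma$ is the H\"older space on $\R^n$ if $\gamma>0$. If $\gamma=0$, it is the space of bounded Borel functions with the supremum norm.

\begin{lemma}\label{leg}
Let $s\le2$. Suppose that one of the functions $v,V\in C_0^\infty(\A)$ is given, with Hessian bounded by $\delta\le\delta_0$. Then the other can be chosen, with Hessian bounded by $c\delta$, so that $\|V\|_*\sim\|v\|_*$ and, for all $\Psi$ and all $\Psi'\in C^\gamma$,
$$|J_\Psi(v)-\Lambda_\Psi(V)|\le c\|\Psi'\|_{C^\gamma}\|v\|_*+c\|\Psi-\Psi'\|_{L^1(\A)}.$$
\end{lemma}

\pf The two functions are related by
\begin{equation}\label{conj}
V(y)=v(x)+E(x)-E(y)-K(y)\cdot(x-y),\qquad x=y+h(y),\quad y\in\A.
\end{equation}
Differentiation gives
$$\nabla V(y)=(I+Dh)^T\bigl(K(x)+\nabla v(x)-K(y)\bigr)-DK(y)\,h(y).$$
If $v$ is given, we define $h$ by (\ref{map}) and $V$ by (\ref{conj}), and obtain $h=-H\nabla V$. If $V$ is given, we put $h=-H\nabla V$, define $v$ by (\ref{conj}), and obtain (\ref{map}). The bounds for the Hessians follow. (Thus $-V\circ K^{-1}$ is the difference of the Legendre transforms of $E+v$ and $E$.)

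Since the support of $v$ lies in $\A$, Plancherel's theorem gives
$$\|\nabla v\|^2_{W^{s/2,2}}\le c\Bigl|\int Lv\,\Delta v\,dx\Bigr|\le c\|v\|_*,$$
and the same holds for $V$. We have $h=-H\nabla V$. Also, $h(y)=x-K^{-1}(K(x)+\nabla v(x))$ is a smooth function of $(x,\nabla v(x))$ which vanishes with its second argument. The space $W^{s/2,2}$, $s\le2$, is invariant under bi-Lipschitz maps. Therefore
\begin{equation}\label{hnorm}
\|h\|^2_{W^{s/2,2}}\le c\min\{\|v\|_*,\|V\|_*\}.
\end{equation}

Take $\zeta\in C_0^\infty(\A_{20})$ equal to $1$ on $\A$, and for small $\eta\in\R^n$ put
$$G(y,\eta)=v(y+\eta)+\zeta(y)\bigl(E(y+\eta)-E(y)-K(y)\cdot\eta\bigr).$$
For all $y\in\R^n$ we have $V(y)=G(y,h(y))$ and $\nabla_\eta G(y,h(y))=0$. The second derivatives of $G$ in $\eta$ are bounded by $c$, so
$$|V(y+z)-G(y+z,h(y))|\le c\,|h(y+z)-h(y)|^2.$$
Apply $L$ in the variable $z$ to the difference on the left and put $z=0$. The modulus of the result is at most
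$$c\int\frac{|h(y+z)-h(y)|^2}{|z|^{n+s}}dz\quad(s<2),\qquad c\,|Dh(y)|^2\quad(s=2).$$
The second term of $G$ contributes $O(|h(y)|^2)$. Hence
$$\int\bigl|LV(y)-(Lv)(y+h(y))\bigr|\,dy\le c\|h\|^2_{W^{s/2,2}},$$
and (\ref{hnorm}) yields $\|V\|_*\sim\|v\|_*$.

By (\ref{det}), $J_\Psi(v)-\Lambda_\Psi(V)=\int\Psi Q\,dy$, where $Q$ is the sum of the principal minors of $Dh$ of order at least two. Since $|Q|\le c$, it suffices to show that
\begin{equation}\label{jac}
\Bigl|\int\Psi'Q\,dy\Bigr|\le c\|\Psi'\|_{C^\gamma}\|h\|^2_{W^{s/2,2}}.
\end{equation}
For $s=2$ this follows from $|Q|\le c|Dh|^2$. Let $s<2$. Each minor is the Jacobian of a map $g$ with $g_i=h_i$ for at least two indices and $g_i=y_i$ for the others. Extend $\Psi'$ and $h$ to $t>0$ by mollification with radius $t$. The extensions satisfy $|\nabla_{y,t}\Psi'|\le ct^{\gamma-1}\|\Psi'\|_{C^\gamma}$ and $|\nabla_{y,t}h|\le c$. By Stokes' formula,
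$$\Bigl|\int_{\R^n}\Psi'\,dg_1\wedge\dots\wedge dg_n\Bigr|\le c\|\Psi'\|_{C^\gamma}\int_0^\infty\!\!\int_{\R^n}t^{\gamma-1}|\nabla_{y,t}h|^2dy\,dt.$$
The last integral is at most $c\int|\xi|^{2-\gamma}|\hat h|^2d\xi$, and $2-\gamma=s$. This proves (\ref{jac}). $\square$

\medskip

We call a Borel function $\Psi$ an {\it atom with defect} $\kappa$ if it is supported in $\overline{\A_4}$, $|\Psi|\le1$, $\int\Psi\,dx=0$, and, in the case $s\le2$, there is a Borel function $\sigma:\R^n\to[0,5]$ with $\int\sigma^\gamma dy\le\kappa$ such that
\begin{equation}\label{atom}
r^{-\gamma}\osc_{B(y,r)}\Psi+|T_r\Psi(y)|\le1\qquad\text{for all }y\text{ and }r>\sigma(y).
\end{equation}
For $s>2$ we take $\kappa=0$.

\begin{lemma}\label{lin}
If $s\le2$ and $\Psi$ is an atom with defect $\kappa$, then for all $V\in C_0^\infty(\A)$
$$|\Lambda_\Psi(V)|\le c\bigl(\|V\|_*+\kappa\|\nabla_2V\|_\infty\bigr).$$
\end{lemma}

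\pf The function $\rho(y)=\inf_{y'}(\sigma(y')+|y-y'|)$ is $1$-Lipschitz and $\rho\le\sigma$. For $r>\rho(y)$ the left-hand side of (\ref{atom}) is at most $c$. Indeed, take $y'$ with $\sigma(y')+|y-y'|<r$. Then $|\Psi(x)-\Psi(y')|\le(r+|x-y'|)^\gamma$ for all $x$, and
$$|DK_r(x-y)-DK_r(x-y')|\le cr(r+|x-y'|)^{-n-\gamma-1}.$$
The terms containing derivatives of $H$ are bounded because $K$ is locally integrable. Thus $|T_r\Psi(y)-T_r\Psi(y')|\le c$.

Let $f=LV$. Since $K_r*f\to\nabla V$ in $C^1$ as $r\to0$, we have $\Lambda_\Psi(V)=\lim\int f\,T_r\Psi\,dy$. Take the Whitney covering associated with $\rho$ and put $t_i=20r_i$. We have $|T_r\Psi|\le c$ on $\{\rho=0\}$ and on the balls $B_i$ with $t_i\le r$. For the remaining balls,
$$\int\varphi_if\,T_r\Psi=\int\varphi_if\,T_{t_i}\Psi+\Lambda_\Psi(W_i),\qquad W_i=E_{r,t_i}*(\varphi_if),$$
and $|T_{t_i}\Psi|\le c$ on $B_i$. The function $W_i$ is supported in $21B_i$, where the oscillation of $\Psi$ is at most $cr_i^\gamma$. By (\ref{Eab}), $|\hat E_{r,t_i}(\xi)|\le c|\xi|^{-s}$. Consequently,
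$$|\Lambda_\Psi(W_i)|\le c\,r_i^{\gamma+n/2}\|\nabla_2W_i\|_2\le c\,r_i^{\gamma+n/2}\|(-\Delta)^{\gamma/2}(\varphi_if)\|_2.$$
We claim that the right-hand side does not exceed
\begin{equation}\label{Wi}
c\,r_i^{n+\gamma}\|\Delta V\|_\infty+c\int_{B_i}|f|.
\end{equation}
This is obvious for $\gamma=0$. For $\gamma>0$ we may assume by dilation that $r_i=1$. Up to a factor, $f$ is the Riesz potential of order $\gamma$ of $\Delta V$. Write $f=f'+f''$, where $f'$ is generated by the restriction of $\Delta V$ to $2B_i$. Since $\gamma<1\le n/2$, both $\|f'\|_{W^{\gamma,2}}$ and $\sup_{B_i}|\nabla f''|$ are at most $c\|\Delta V\|_\infty$. Hence $\|f''\|_{C^1(B_i)}$ is bounded by (\ref{Wi}), and the claim follows. Summation over $i$ completes the proof. $\square$

\begin{lemma}\label{loc}
Let $1<s<n+1$ and let $\Psi$ be an atom with defect $\kappa$. Then $|J_\Psi(v)|\le c\,(N(v)+\kappa)$ for all $v\in C_0^\infty(\A_9)$.
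\end{lemma}

\pf Since $|J_\Psi(v)|\le c$, we may assume that $N(v)$ is small. Apply Lemma \ref{trunc}, of order $\min\{s,2\}$, with a small constant $\delta$. It gives $w$ with support in $\A$ and $\|\nabla_2w\|_\infty\le\delta_0$. We show that
\begin{equation}\label{vw}
N(w)\le cN(v),\qquad|J_\Psi(v)-J_\Psi(w)|\le c\,(N(v)+\kappa).
\end{equation}
For $s\ge2$, the gradients of $v$ and $w$, and hence their Hessians, agree outside a set of measure $cN(v)$, which implies (\ref{vw}). For $s<2$, (\ref{atom}) gives
\begin{equation}\label{hol}
|\Psi(x)-\Psi(y)|\le|x-y|^\gamma+\sigma(y)^\gamma.
\end{equation}
Hence, on $\A$,
$$|\psi(K+\nabla v)-\psi(K+\nabla w)|\le c|\nabla v-\nabla w|^\gamma+\sigma\bigl(K^{-1}(K+\nabla w)\bigr)^\gamma,$$
and (\ref{vw}) follows by integration.

It remains to estimate $J_\Psi(w)$. Mollification of $w$ does not increase $N(w)$ or $\|\nabla_2w\|_\infty$, and the corresponding maps (\ref{map}) converge uniformly with bounded bi-Lipschitz constants. Approximating $\Psi$ in $L^1$ by continuous functions, we see that the values of $J_\Psi$ converge. So we may assume $w$ smooth.

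For $s>2$, (\ref{det}) gives $|J_\Psi(w)|\le cN(w)$. For $s\le2$ we use Lemmas \ref{leg} and \ref{lin}. Here $\Psi'=\Psi$ if $s=2$, and $\Psi'(y)=\sup_x(\Psi(x)-|x-y|^\gamma)$ if $s<2$. In the latter case $\|\Psi'\|_{C^\gamma}\le c$, and $0\le\Psi'-\Psi\le\sigma^\gamma$ by (\ref{hol}). $\square$

\medskip

We conclude this section by relating $T_r$ to $S_\tau$. Let $s\le2$, $|\Theta|\le c$, and $\Psi=\zeta|x|^{-n}\Theta$ with a fixed $\zeta\in C_0^\infty(\A_{20})$. For $y\in\A$, $\tau\le1/2$, and $r=\tau|y|$,
\begin{equation}\label{TS}
r^{-\gamma}\osc_{B(y,r)}\Psi+\bigl|T_r\Psi(y)+\zeta(y)S_\tau\Theta(y)\bigr|\le c\bigl(1+O_\tau\Theta(y)\bigr).
\end{equation}
The bound for the oscillation is clear. In $T_r\Psi(y)$ replace $\Psi$ by $\Psi-\Psi(y)$ and put $z=x-y$. The regions $|z|<r$ and $|z|>|y|/2$ contribute at most the right-hand side of (\ref{TS}). In the remaining region,
$$\Psi(x)-\Psi(y)=\zeta(y)|y|^{-n}(\Theta(x)-\Theta(y))+O(|z|),$$
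$$\dv(H(x)K(z))={\rm Tr}\,\bigl(DK(y)^{-1}DK(z)\bigr)+O(|z|^{-\alpha}),$$
and the error terms have bounded integrals. Finally,
$$DK(z)=|z|^{-\alpha-1}\Bigl(I-(\alpha+1)\frac{z\otimes z}{|z|^2}\Bigr),$$
so the trace equals $(|y|/|z|)^{n+\gamma}\bigl(n-\alpha^{-1}(\alpha+1)^2\sin^2\angle(y,z)\bigr)$.

\section{Proof of sufficiency}

Let $u\in C_0^\infty(\R^n)$, $u\not\equiv0$, $f=Lu$, and $d\mu=|f|\,dz$. Put
$$U(x)=\int\frac{d\mu(z)}{|x-z|^\alpha},\qquad e(x,y)=\int\frac{|y-z|}{|x-y|+|x-z|}\,\frac{d\mu(z)}{|x-z|^\alpha}.$$
The function $e(x)=\inf_ye(x,y)$ measures how far $\mu$, seen from $x$, is from a point mass. Recall that $|\nabla u|\le U$ and $\|U\|_{L^{p,\infty}}\le c\|u\|_*$ (\cite{St}, Ch.~V).

\begin{lemma}\label{energy}
We have $\int U^{p-1}e\,dx\le c\|u\|_*^p$.
\end{lemma}

\pf Integrating $e(x)\le e(x,y)$ against $|x-y|^{-\alpha}d\mu(y)$, we get
$$U(x)e(x)\le\iint g_{y,z}(x)\,d\mu(y)d\mu(z),\qquad g_{y,z}(x)=\frac{|y-z|\,|x-y|^{-\alpha}|x-z|^{-\alpha}}{|x-y|+|x-z|}.$$
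If $p>2$, the norm of $g_{y,z}$ in the Lorentz space $L^{p/2,1}$ is finite and, since $\alpha p=n$, independent of $y\ne z$. Hence $\int U^{p-2}g_{y,z}\,dx\le c\|\mu\|^{p-2}$, as required.

Let $p\le2$ and $m(y,z)=\mu(B(y,|y-z|))$. Then
$$U(x)\ge2^{-\alpha}m(y,z)(|x-y|+|x-z|)^{-\alpha}.$$
The integral of $g_{y,z}(x)(|x-y|+|x-z|)^{\alpha(2-p)}$ in $x$ is finite and independent of $y\ne z$. Thus $\int U^{p-2}g_{y,z}\,dx\le c\,m(y,z)^{p-2}$. It remains to note that $\int m(y,z)^{p-2}d\mu(z)=\|\mu\|^{p-1}/(p-1)$. $\square$

\begin{lemma}\label{level}
Let $\Psi$ be an atom with defect $\kappa$ and let $X=\{4^{-\alpha}\le|\nabla u|\le4^\alpha\}$. Then
$$\Bigl|\int\psi(\nabla u)\,dx\Bigr|\le c\int_X(e+\kappa)\,dx.$$
\end{lemma}

\pf The integrand on the left vanishes outside $X$. Let $\varepsilon$ be a sufficiently small constant. Call $x\in X$ good if $e(x)<\varepsilon$. The other points of $X$ form a set of measure at most $\varepsilon^{-1}\int_Xe$.

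{\it Step 1. A point mass near a good point.} Put
$$q(y,R)=\int\frac{|z-y|\,d\mu(z)}{(R+|z-y|)^{\alpha+1}},$$
so that $q(y,R)\le2e(x,y)$ if $|x-y|\le R$. Let $x$ be good and $e(x,y_0)<\varepsilon$. Since $e(x,x)=U(x)\ge4^{-\alpha}$, the number $R_0=|x-y_0|$ is positive. Let $B_0=B(y_0,R_0/2)$ and $m_0=\int_{B_0}f$. Splitting $K*f$ into the integrals over $B_0$ and its complement, we get
$$|\nabla u(x)-m_0K(x-y_0)|\le c\,e(x,y_0)\le c\varepsilon.$$
Hence $\mu(B_0)\ge|m_0|\sim R_0^\alpha$.

Let $y$ minimize $q(\cdot,R_0)$ over $\overline{B(y_0,R_0)}$, and let $q=q(y,R_0)\le2\varepsilon$. Then
$$|y-y_0|\,\mu(B_0)\le\int_{B_0}(|z-y|+|z-y_0|)\,d\mu\le c\varepsilon R_0^{\alpha+1},$$
so $|y-y_0|\le c\varepsilon R_0$. The number $m=\int_{B(y,R_0)}f$ therefore differs from $m_0$ by at most $\mu(B(y_0,2R_0)\setminus B_0)\le c\varepsilon R_0^\alpha$. Thus $R:=|m|^{1/\alpha}\sim R_0$, and $x\in B(y,k_0R)$ with a constant $k_0=k_0(n,s)\ge8$. Moreover,
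\begin{equation}\label{qe}
q\le c\,e(x')\qquad\text{for all }x'\in B(y,2R).
\end{equation}
Indeed, if $|y'-y_0|\le R_0$, then $q\le q(y',R_0)\le c\,e(x',y')$. Otherwise, integration over $B_0$ alone gives $e(x',y')\ge c^{-1}$.

{\it Step 2. Estimates near this mass.} Let $\A'=y+R\A_8$. We claim that
\begin{equation}\label{cluster}
\Bigl|\int_{\A'}\psi(\nabla u)\,dx\Bigr|+\bigl|X\cap B(y,5k_0R)\setminus\A'\bigr|\le c\int_{X\cap B(y,2R)}(e+\kappa)\,dx.
\end{equation}
Replacing $u$ by $\pm R^{-1}u(y\pm R\,\cdot)$, with the sign of $m$, we may assume that $y=0$ and $R=m=1$. Then $R_0\sim1$ and
$$g(x):=\nabla u(x)-K(x)=\!\!\int\limits_{|z|<R_0}\!\!\bigl(K(x-z)-K(x)\bigr)f\,dz+\!\!\int\limits_{|z|>R_0}\!\!K(x-z)f\,dz.$$
Multiply the moduli of the two kernels by $|x|^\alpha$ and integrate over $|x|<5k_0$. The results are at most $c|z|$ (here $n\ge2$ is used) and $c|z|^{-\alpha}$, respectively. Hence
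$$\int_{|x|<5k_0}|g|\,|x|^\alpha dx\le cq.$$
On $X\setminus\A_8$ and on $\A_2\setminus X$ we have $|g|\,|x|^\alpha\ge c^{-1}$. So the second term in (\ref{cluster}) is at most $cq$, and $|X\cap\A_2|\ge c^{-1}$.

Let $f'$ be the restriction of $f$ to $\A_{20}$. Then $\|f'\|_1\le cq$ and $|1-\int_{|z|\le1/20}f|\le cq$. It follows that $g-K*f'=\nabla(u-E-E*f')$ is $O(q)$ in $C^1(\A_9)$. Multiply $u-E-{\rm const}$, with a suitable constant, by a cut-off function. By (\ref{cut}), we obtain $v\in C_0^\infty(\A_9)$ with $\nabla v=g$ on $\A_8$ and $N(v)+\|\nabla v\|_1\le cq$. Outside $\A_8$, the function $\psi(K+\nabla v)$ vanishes unless $|\nabla v|\ge c^{-1}$. Since $\int\psi(K)\,dx=0$, Lemma \ref{loc} gives
$$\Bigl|\int_{\A_8}\psi(\nabla u)\,dx\Bigr|\le|J_\Psi(v)|+cq\le c(q+\kappa).$$
Together with (\ref{qe}) and $|X\cap\A_2|\ge c^{-1}$, this proves (\ref{cluster}).

{\it Step 3.} The radii $R$ do not exceed $\|u\|_*^{1/\alpha}$. By Vitali's lemma, we can choose disjoint balls $B(y,k_0R)$ whose fivefold dilates cover all good points. The corresponding annuli $\A'$ are disjoint, and summation of (\ref{cluster}) completes the proof. $\square$

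\medskip

\noindent
{\bf Proof of $(ii)\Rightarrow(i)$.} A linear function contributes nothing to (\ref{main}), and we may assume $M=1$. Take a radial $\zeta\in C_0^\infty(\A_2)$ with $\sum_{j\in\mathbb Z}\zeta(2^{-j}x)=1$ for $x\ne0$, and $\eta\in C_0^\infty(\A_2)$ with integral $1$. By (\ref{A}), the integrals of $|x|^{-n}\Theta$ over annuli centered at $0$ are bounded by $c$. Hence
$$\int\zeta(x)|x|^{-n}\Theta(2^jx)\,dx=a_j-a_{j-1}\qquad\text{with }|a_j|\le c.$$
The functions
$$\Psi_j(x)=\zeta(x)|x|^{-n}\Theta(2^jx)-a_j2^{-n}\eta(x/2)+a_{j-1}\eta(x)$$
have zero integrals, and $\Phi(K(x))=\sum_j2^{-jn}\Psi_j(2^{-j}x)$, because the terms with $\eta$ cancel. In other words,
$$\Phi(\xi)=\sum_j\lambda_j^p\,\psi_j(\xi/\lambda_j),\qquad\lambda_j=2^{-j\alpha},\quad\psi_j=\Psi_j\circ K^{-1},$$
and the sum of the moduli of the terms is at most $c|\xi|^p$.

The functions $\Psi_j/c$ are atoms with defects $\kappa_j$ such that $\sum\kappa_j\le c$. Indeed, for $s\le2$ put $\sigma_j(y)=|y|\varrho_1(2^jy)$ in $\A$ and $\sigma_j=0$ elsewhere. For $y\in\A$ and $\sigma_j(y)<r\le|y|/2$, condition (\ref{atom}) follows from (\ref{TS}), the smooth terms giving a bounded contribution. It is obvious if $r>|y|/2$, $y\in\A$, or if $y\notin\A$. The bound for $\sum\kappa_j$ follows from (\ref{B}).

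Apply Lemma \ref{level} to $\Psi_j/c$ and $u/\lambda_j$, and denote the corresponding set $X$ by $X_j$. These sets have bounded overlap, $\lambda_j\le cU$ on $X_j$, and $\lambda_j^p|X_j|\le c\|u\|_*^p$. Therefore
$$\Bigl|\int\Phi(\nabla u)\,dx\Bigr|\le c\sum_j\Bigl(\lambda_j^{p-1}\!\int_{X_j}\!e\,dx+\kappa_j\lambda_j^p|X_j|\Bigr)\le c\int U^{p-1}e\,dx+c\|u\|_*^p.$$
Lemma \ref{energy} completes the proof. $\square$

\section{Proof of necessity}

Assume that $(i)$ holds with $C=1$. We prove $(ii)$ with $M=c$.

\smallskip

{\it Step 1. The size of $\Phi$.} For each $\eta\in\R^n$ there are $\phi_\ell\in C_0^\infty(B(0,1))$, $\ell\in\{0,1\}^n$, with $C^k$-norms $O(|\eta|)$ for every $k$, such that for all $\xi$
\begin{equation}\label{gadget}
\sum_\ell(-1)^{n-|\ell|}\int_{B(0,1)}\Phi(\xi+\nabla\phi_\ell)\,dx=c\,D_\eta\Phi(\xi),
\end{equation}
where $D_\eta\Phi(\xi)=\Phi(\xi+\eta)+\Phi(\xi-\eta)-2\Phi(\xi)$.

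To construct them, direct the $x_1$-axis along $\eta$. Let $b_0\in C_0^\infty(\R)$ equal $1$ on an interval, and let $b_1$ be obtained from $b_0$ by lengthening this interval by $1$. Let $a_0\in C_0^\infty(\R)$ have slope $1$ on one interval and slope $-1$ on another, and let $a_1$ be obtained by lengthening both by $1$. Put
$$\phi_\ell(x)=|\eta|\,a_{\ell_1}(x_1)\,b_{\ell_2}(x_2)\cdots b_{\ell_n}(x_n).$$
Taking differences of $\int(\Phi(\xi+\nabla\phi_\ell)-\Phi(\xi))\,dx$ in $\ell_n,\dots,\ell_2$, we get the one-dimensional integral of $\Phi(\xi+a_{\ell_1}'\eta)-\Phi(\xi)$. Its difference in $\ell_1$ is $D_\eta\Phi(\xi)$. A fixed dilation $\phi\to t\phi(\cdot/t)$ brings the supports into $B(0,1)$. All the integrals exist by $(i)$, applied to $u=\chi(x/2)\,\xi\cdot x+\phi_\ell$.

Inserting these $u$ into (\ref{main}) and using (\ref{gadget}), we find
$$|D_\eta\Phi(\xi)|\le c(|\xi|+|\eta|)^p.$$
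Integrability forces $\Phi(0)=0$, so $|\Phi(2\xi)-2\Phi(\xi)|\le c|\xi|^p$. Since $p>1$, the limit $l(\xi)=\lim2^k\Phi(2^{-k}\xi)$ exists, $|\Phi(\xi)-l(\xi)|\le c|\xi|^p$, and $D_\eta l=0$ for all $\eta$. Thus $l$ is additive and Borel, hence linear. Subtracting it, we may assume $|\Theta|\le c$.

\smallskip

{\it Step 2. Cancellation and disjoint perturbations.} The second inequality in (\ref{A}) follows from (\ref{Eab}) on inserting $u=E_{a,b}$ into (\ref{main}). For $v\in C_0^\infty(\R^n\setminus\{0\})$ let
$$J(v)=\int\bigl(\Phi(K+\nabla v)-\Phi(K)\bigr)dx.$$
Comparing $E_{a,b}+v$ with $E_{a,b}$ for small $a$ and large $b$, we get $|J(v)|\le c(1+\|v\|_*)^p$. If the functions $v_i$ have disjoint supports and $\|v_i\|_*\le c$, then
\begin{equation}\label{pack}
\sum_i|J(v_i)|\le c_1\Bigl(1+\sum_i\|v_i\|_*\Bigr).
\end{equation}
Indeed, $J$ is additive on such functions. Any finite family of them splits into at most $2+\sum\|v_i\|_*$ groups, each with bounded sum of norms and with all $J(v_i)$ of one sign.

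Note that replacing $v$ by $v^t$ in $J$ amounts to replacing $\Theta$ by $\Theta(t\,\cdot)$.

\smallskip

{\it Step 3. The oscillation.} We find $\sigma\ge0$ such that
\begin{equation}\label{sig}
\int\sigma^\gamma\frac{dy}{|y|^n}\le\frac12,\qquad O_\tau\Theta(y)\le c\quad\text{for }\tau>\sigma(y).
\end{equation}
For $s=2$ take $\sigma=0$. Let $s<2$. For $\tau\le1/2$ put
$$\omega(y,\tau)=|y|^n\sup\bigl\{|D_\eta\Phi(\xi)|:\ |\xi-K(y)|\le\tau|K(y)|,\ |\eta|\le\tau|K(y)|\bigr\}.$$
For $|y|=1$ and such $\xi$, $\eta$, consider
$$v_\ell(x)=\chi\Bigl(\frac{x-y}\tau\Bigr)\bigl(E(y)+\xi\cdot(x-y)-E(x)\bigr)+\frac\tau2\,\phi_\ell\Bigl(\frac{2(x-y)}\tau\Bigr).$$
These functions are supported in $B(y,\tau)$, and $\|v_\ell\|_*\le c\tau^{n+\gamma}$ by (\ref{bump}). By (\ref{gadget}), one of them satisfies $\tau^n|D_\eta\Phi(\xi)|\le c|J(v_\ell)|$. Other values of $|y|$ are obtained by dilation. Hence (\ref{pack}) gives, for disjoint balls $B(y_i,\tau_i|y_i|)$,
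\begin{equation}\label{pack2}
\sum_i\tau_i^n\,\omega(y_i,\tau_i)\le c\Bigl(1+\sum_i\tau_i^{n+\gamma}\Bigr).
\end{equation}

Consider all balls $B(y,\tau|y|)$ with $\omega(y,\tau)>M_1\tau^\gamma$, where $M_1$ is a large constant. Since $\omega\le c$, they have $\tau<1/100$. Vitali's selection according to the size of $\tau$ gives a disjoint subfamily such that every ball of the family meets some $B(y_i,\tau_i|y_i|)$ with $\tau\le2\tau_i$. Its center then lies in $B(y_i,5\tau_i|y_i|)$. By (\ref{pack2}), applied to finite subfamilies, $\sum\tau_i^{n+\gamma}\le c/M_1$.

Let $\sigma(y)$ be the supremum of $2\tau_i$ over those $i$ for which $y\in B(y_i,5\tau_i|y_i|)$. The first inequality in (\ref{sig}) holds if $M_1=M_1(n,s)$ is large enough. Since $\omega$ increases with $\tau$, we have $\omega(y,\tau)\le M_1(\tau^\gamma+\sigma(y)^\gamma)$ for all $\tau\le1/2$. Now use the identity
$$\Phi(\xi+\eta)-\Phi(\xi)=2^{-k}\bigl(\Phi(\xi+2^k\eta)-\Phi(\xi)\bigr)-\sum_{i=0}^{k-1}2^{-i-1}D_{2^i\eta}\Phi(\xi+2^i\eta)$$
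with $\xi=K(y)$ and $|\xi|/2<2^k|\eta|\le|\xi|$. Since $\gamma<1$, it yields
\begin{equation}\label{hol2}
|\Theta(x)-\Theta(y)|\le c\bigl((|x-y|/|y|)^\gamma+\sigma(y)^\gamma\bigr)
\end{equation}
for small $|x-y|/|y|$. For other $x$, (\ref{hol2}) is trivial. This proves (\ref{sig}).

\smallskip

{\it Step 4. The singular integral.} Let $s\le2$ and $\Psi_j(x)=\zeta(x)|x|^{-n}\Theta(2^jx)$, where $\zeta\in C_0^\infty(\A_{20})$ equals $1$ on $\A$. If $v\in C_0^\infty(\A)$ and $\|\nabla_2v\|_\infty\le\delta_0$, then $J_{\Psi_j}(v)=J(v^{2^j})$. Let $\kappa_j'\ge0$ be the supremum of $|J_{\Psi_j}(v)|-c_1\|v\|_*$ over such $v$. The annuli $2^j\A$ with $j$ in one residue class modulo $7$ are disjoint, so $\sum\kappa_j'\le7c_1$ by (\ref{pack}).

Apply Lemma \ref{leg} to a given $V$, normalized so that $\|\nabla_2V\|_\infty$ is a small constant. Take $\Psi'=\Psi_j$ if $s=2$, and $\Psi'(y)=\sup_x(\Psi_j(x)-c|x-y|^\gamma)$ if $s<2$. In the latter case $0\le\Psi'-\Psi_j\le c\,\sigma(2^jy)^\gamma$ on $\A$ by (\ref{hol2}). By linearity we obtain
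$$|\Lambda_{\Psi_j}(V)|\le c\|V\|_*+\kappa_j\|\nabla_2V\|_\infty\quad\text{for all }V\in C_0^\infty(\A),\qquad\sum_j\kappa_j\le c.$$
By the Hahn--Banach theorem,
$$\Lambda_{\Psi_j}(V)=\int b_j\,LV\,dx+\int\nabla_2V\cdot d\mu_j,$$
where $|b_j|\le c$ and $\mu_j$ is a matrix-valued measure with $\|\mu_j\|\le c\kappa_j$. For $1\le|y|<2$ and $r<1/2$, the choice $V=E_{r,1/2}(\cdot-y)$ and (\ref{Eab}) give
$$|T_r\Psi_j(y)|\le c+\Bigl|\int DK_r(x-y)\cdot d\mu_j(x)\Bigr|.$$
For $r\ge1/2$, clearly, $|T_r\Psi_j|\le c$.

Lemma \ref{radius}, applied to the entries of $\mu_j$, provides $\rho_j$ with $\int\rho_j^\gamma\le c\kappa_j/\delta$ such that $|T_r\Psi_j(y)|\le c(1+\delta)$ for these $y$ and $r>\rho_j(y)$. Choose the constant $\delta$ so that $\sum_j\int\rho_j^\gamma\le1/2$. By (\ref{TS}) and (\ref{sig}), with a suitable $M=M(n,s)$,
$$\varrho_M(y)\le\max\{\sigma(y),\rho_j(2^{-j}y)\}\qquad\text{for }2^j\le|y|<2^{j+1}.$$
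This implies (\ref{B}). Theorem \ref{th1} is proved. $\square$

\section{Two applications of the criterion}

\begin{corollary}
Let $n=s=2$. Both functions $(\ref{ex})$ satisfy $(\ref{A})$. Inequality $(\ref{main})$ holds for $\Phi_1$ and fails for $\Phi_2$.
\end{corollary}

\pf With $x=e^{t+i\theta}$ we have $\Theta_1={\rm sgn}(\cos t\cos\theta)$ and $\Theta_2={\rm sgn}(\cos t-\cos\theta)$. These functions are periodic and change sign under the shift by $(\pi,\pi)$, which gives (\ref{A}). The substitution $y+z=ye^w$ shows that
$$S_\tau\Theta(y)=2\int_{\tau<|w|<1/2}\Theta(ye^w)\,\frac{w_1^2-w_2^2}{|w|^4}\,dw+O(1),$$
and the circles may be replaced by squares. The kernel equals $-\partial_1\partial_2\arg w$, so its integrals over rectangles with sides parallel to the axes and not containing $0$ are uniformly bounded. Hence $S_\tau\Theta_1$ is bounded, and $\varrho_M=0$ for large $M$.

On the other hand, $\Theta_2(e^w)={\rm sgn}(w_2^2-w_1^2)$ for $|w|<1/2$, so $S_\tau\Theta_2(1)=8\log\tau+O(1)$. The kernel of $S_\tau$ has zero mean, so $S_\tau\Theta_2$ is continuous in $y$. Thus, for every $M$, the set $\{\varrho_M>0\}$ contains a neighbourhood of $1$. This set is invariant under multiplication by $e^{2\pi}$, and the integral in (\ref{B}) diverges. $\square$

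\begin{corollary}
Let $1<s<2$ and $\Phi(\xi)=|\xi|^p\phi(\xi/|\xi|)$ with a Borel function $\phi$. Inequality $(\ref{main})$ holds if and only if $\phi$ is continuous, has zero mean, and $(-\Delta_S)^{1-s/2}\phi\in L^\infty(S^{n-1})$. The best constant is equivalent to $\|(-\Delta_S)^{1-s/2}\phi\|_\infty$.
\end{corollary}

\pf Here $\Theta$ and $\varrho_M$ are homogeneous of degree zero, so (\ref{B}) means that $\varrho_M=0$ almost everywhere. Thus (\ref{main}) implies that $\phi$ has zero mean and $\|\phi\|_{C^\gamma}\le cC$. It also implies
\begin{equation}\label{test}
|\Lambda(V)|\le M\|V\|_*,\qquad V\in C_0^\infty(\R^n\setminus\{0\}),
\end{equation}
with $M=cC$, where $\Lambda$ is the distribution
$$\Lambda=-\dv\bigl((DK)^{-1}\nabla(|x|^{-n}\Theta)\bigr)=|x|^{-s}(-\Delta_S+p-n)\phi.$$
Indeed, (\ref{pack}) for $k$ disjointly supported dilates of $V/k$ gives $k|J(V/k)|\le cC(1+\|V\|_*)$. By the change of variables in (\ref{det}), $kJ(V/k)\to\Lambda(V)$, and (\ref{test}) follows by linearity. Conversely, let $\phi$ have zero mean and $\|\phi\|_{C^\gamma}\le M$. Then (\ref{test}) for $V=E_{r,1/2}(\cdot-y)$, $|y|=1$, together with (\ref{TS}), gives $\varrho_{cM}=0$, and hence (\ref{main}) with $C=cM$.

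For continuous $\phi$ with zero mean, $\|\phi\|_{C^\gamma}\le c\|(-\Delta_S)^{\gamma/2}\phi\|_\infty$, by the H\"older estimate for fractional integrals of bounded functions. So it suffices to show that the best $M$ in (\ref{test}) is equivalent to the last norm.

By duality, (\ref{test}) means that $\Lambda=Lb$ outside the origin with $\|b\|_\infty\le M$. Averaging over dilations and taking a weak$^*$ limit, we make $b$ homogeneous of degree zero. Let $Y_k$ be a spherical harmonic of degree $k\ge1$. The formula for the Fourier transform of $|x|^{-a}Y_k(x/|x|)$ (\cite{SW}, Ch.~IV) gives
$$(-\Delta)^{s/2}Y_k\Bigl(\frac x{|x|}\Bigr)=\frac{\nu_k}{|x|^s}Y_k\Bigl(\frac x{|x|}\Bigr),\qquad\nu_k=2^s\frac{\Gamma(\frac{k+s}2)\Gamma(\frac{k+n}2)}{\Gamma(\frac k2)\Gamma(\frac{k+n-s}2)}.$$
So, up to a fixed factor and an additive constant, $b$ is obtained from $(-\Delta_S)^{\gamma/2}\phi$ by the multiplier
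$$m_k=\frac{k(k+n-2)+p-n}{\nu_k\,(k(k+n-2))^{\gamma/2}},\qquad k\ge1.$$
Since $p>1$, all $m_k$ are positive. By Stirling's formula, $m_k$ and $1/m_k$ have asymptotic expansions in $(k+1)^{-j}$, $j\ge0$. Such multipliers are bounded on $L^\infty(S^{n-1})$. Indeed, $(k+1)^{-1}=\int_0^1t^kdt$ is an average of Poisson operators, and a sufficiently fast decreasing remainder has a bounded kernel. The result follows. $\square$

\section{Best constant for a quadratic form}

\begin{theorem}
Let ${\rm Tr}\,A=0$ and $a(\omega)=A\omega\cdot\omega$. The best constant in $(\ref{quad})$, both for complex-valued and for real-valued $u\in C_0^\infty(\R^n)$, is
\begin{equation}\label{new}
C=\frac{c_n}2\max_{\omega,\omega'\in S^{n-1}}|a(\omega)-a(\omega')|.
\end{equation}
\end{theorem}

\pf Let $h=(-\Delta)^{(n+2)/4}u$. It is shown in the proof of Theorem 1 in \cite{MS} that
$$\int\langle A\nabla u,\nabla u\rangle\,dx=-c_n\,Q(h),\qquad Q(h)=\iint a\Bigl(\frac{x-y}{|x-y|}\Bigr)h(y)\overline{h(x)}\,dx\,dy.$$
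Since $a$ is even, for $|\lambda|=1$ the number ${\rm Re}\,\lambda Q(h)$ is given by the same integral with ${\rm Re}\,\lambda a$ in place of $a$. We have $\int h\,dx=0$, so the midpoint of the range of ${\rm Re}\,\lambda a$ may be subtracted from this kernel. This proves (\ref{quad}) with the constant (\ref{new}).

A bounded function orthogonal to all such $h$ has Fourier transform supported at the origin, and so is constant. Hence the real $h$ are dense among real integrable functions with zero integral. The form $Q$ is continuous on $L^1$, so we may test with any such function. Let $g_\varepsilon$ be the uniform density of mass $1/2$ on the cylinder centered at $0$ with length $\varepsilon$, radius $\varepsilon^2$, and axis parallel to $\omega$. For $h=g_\varepsilon-g_\varepsilon(\cdot-\omega')$ and small $\varepsilon$ we have $\|h\|_1=1$, and $Q(h)\to(a(\omega)-a(\omega'))/2$ as $\varepsilon\to0$. $\square$

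\medskip

\noindent
{\bf Remark 2} For $n=2$ the range of $a$ is symmetric about $0$, and (\ref{new}) coincides with (\ref{old}). For $A={\rm diag}(n-1,-1,\dots,-1)$, formula (\ref{new}) gives $c_nn/2$ in place of $c_n(n-1)$. The reason is that the sharpness argument in \cite{MS} uses a nonnegative $h$, whereas every $h$ arising from $u\in C_0^\infty(\R^n)$ has zero integral.

\end{document}
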